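\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rp}{{\mathbb R}{\mathbb P}}
\newcommand{\dd}{\partial}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[Polynomials with many local minima]
{Real polynomials in three variables with many local minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By B\'ezout's theorem and the Morse inequalities, a real polynomial of
degree $d$ in three variables has at most $\frac12d^3+O(d^2)$
non-degenerate local minima. We construct polynomials with
$(\frac{11}{24}-o(1))d^3$ of them. This is more than the number of
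connected components of any non-singular real surface of degree $d$,
which is at most $\frac5{12}d^3+O(d^2)$.

The polynomials are patchworked from copies of one surface. This
surface is swept out by a circle of plane curves, obtained by
deforming a rotating sum of two Chebyshev polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main question}
Let $F:\R^n\to\R$ be a polynomial of degree $d$. It has at most
$(d-1)^n$ non-degenerate critical points, and this bound is attained
by a sum of polynomials in one variable. For such a sum only about
one critical point in $2^n$ is a local minimum. Morse theory allows
about one in two.

\begin{que}\label{que}
What is the largest number $M_n(d)$ of non-degenerate local minima of
a real polynomial of degree at most $d$ in $n$ variables? In
particular, how does $M_n(d)/d^n$ behave as $d\to\infty$?
\end{que}

For $n=2$ this question is discussed by Durfee, Kronenfeld, Munson,
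Roy and Westby \cite{Du}. It is a part of the topological
classification of Morse polynomials, which Arnold \cite{Ar} promoted
as a generalization of Hilbert's 16th problem. The general upper
bound is
\begin{equation}\label{half}
M_n(d)\le \tfrac12d^n+O(d^{n-1}),
\end{equation}
see Proposition \ref{upper}.

\subsection{State of knowledge for small values of $n$}

\subsubsection{Case $n=1$}
Minima and maxima alternate, and $M_1(d)=\lfloor d/2\rfloor$.

\subsubsection{Case $n=2$}
Shustin \cite{Sh1}, \cite{Sh2} extended Viro's patchworking \cite{Vi}
to critical points, and used it to study the possible numbers of
minima, saddles and maxima. In this dimension \eqref{half} is
asymptotically sharp. We need this fact, and include a short proof
(Corollary \ref{plane}).

\subsubsection{Case $n=3$}
Adding an optimal polynomial in $x,y$ to an optimal polynomial in $z$
gives $(\frac14-o(1))d^3$ minima. Itenberg and Shustin \cite{IS}
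estimated the numbers of extrema and saddles for the polynomials
produced by combinatorial patchworking.

A better lower bound comes from the topology of real surfaces, since
each bounded component of $\{F<0\}$ contains a local minimum. Bihan
\cite{Bi} proved a recursive estimate for the number of components of
a real double cover of projective space. With the curves and surfaces
of Brugall\'e \cite{Br}, it gives polynomials of degree $d=2k$ for
which $\{F<0\}$ has $(\frac74+\frac12+\frac38-o(1))k^3$ bounded
components. Hence $M_3(d)\ge(\frac{21}{64}-o(1))d^3$. This is the
best bound that we could extract from the literature.

Counting components can never give a constant above $\frac5{12}$.
Indeed, by the Smith--Thom and Comessatti--Petrovsky--Oleinik
inequalities, a non-singular surface $V\subset\rp^3$ of degree $d$
satisfies
\begin{equation}\label{comp}
b_0(V)\le\tfrac5{12}d^3+O(d^2),
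\end{equation}
see \cite{Bi}, \cite{Br}.

\subsection{Results of the paper}
This subsection is an informal account. The theorems are formulated
in Section \ref{results}.

\subsubsection{The lower bound}
Theorem \ref{main} raises the constant for $n=3$ from
$\frac{21}{64}\approx0.328$ to $\frac{11}{24}\approx0.458$. This is
not a complete answer to Question \ref{que}: the gap of $\frac1{24}$
to the upper bound remains open. The proof is elementary and does not
rely on the results quoted above.

\subsubsection{Minima from summits of a surface}
Instead of the components of a region $\{f<0\}$ we count its summits
with respect to the last coordinate $z$. One component may have many
summits. If $f$ is multiplied by a high power of $z$, then a local
minimum appears just below each summit in the half-space $z>0$. In a
patchwork such a factor costs nothing, since almost all cells of a
subdivision of a large Newton simplex are far from the coordinate
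planes. This is the content of Theorem \ref{transfer}.

\subsubsection{A surface with many summits}
We start from the surface
$$\tfrac65+T(x)\cos\theta+T(y)\sin\theta=0,$$
where $T$ is the Chebyshev polynomial of degree $k$ and $\theta$
plays the role of the height. It has about $k^2$ bounded components
per period. For four values of $\theta$ its horizontal section is a
union of parallel lines, real or imaginary. We deform these four
sections near infinity, one after another. The first deformation adds
about $k^2/4$ summits, and each of the other three adds about
$k^2/2$. This gives Theorem \ref{family}.

\section{Preliminaries}

\subsection{Traps}
We detect local minima by inequalities, so that no derivatives have
to be estimated.

\begin{defn}
Let $g$ be a continuous function on an open subset of $\R^n$. A
non-empty compact subset $D$ of its domain is a {\em trap} of $g$ if
$$\min_D g<\min_{\dd D}g.$$
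\end{defn}

A trap contains a local minimum of $g$ in its interior. It is also a
trap of every function sufficiently close to $g$ on $D$ in the
uniform norm. A small ball about a non-degenerate local minimum is a
trap.

\begin{prop}\label{traps}
If a polynomial $F$ of degree at most $d$ in $n$ variables has $r$
disjoint traps, then $M_n(d)\ge r$.
\end{prop}
\begin{proof}
By Sard's theorem there are arbitrarily small linear functions $\ell$
such that all critical points of $F+\ell$ are non-degenerate. The
traps persist for $F+\ell$, and each contains a local minimum.
\end{proof}

The following bound is classical.

\begin{prop}\label{upper}
We have $M_n(d)\le\frac12\big((d+1)^n+1\big)$.
\end{prop}
\begin{proof}
Let $F$ have degree at most $d$ and $r$ non-degenerate minima. Let
$q$ be the even one of the numbers $d+1$, $d+2$. For a small
$\epsilon>0$ and a small generic linear function $\ell$, the function
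$F+\epsilon\sum x_i^q+\ell$ is Morse, tends to $+\infty$ at infinity,
and has at least $r$ minima. As $\R^n$ is connected, it has at least
$r-1$ critical points of index $1$. B\'ezout's theorem gives
$2r-1\le(q-1)^n$.
\end{proof}

\subsection{Caps}
We write the points of $\R^n$ as $(\xi,z)$, where $\xi\in\R^{n-1}$
and $z\in\R$. The next definition makes the notion of a summit
precise.

\begin{defn}
Let $f:\R^n\to\R$ be continuous. A cylinder
$K=D\times[\alpha,\beta]$, with $D\subset\R^{n-1}$ compact and
$\alpha<\beta$, is a {\em cap} of $f$ if
\begin{itemize}
\item $f>0$ on the side $\dd D\times[\alpha,\beta]$ and on the top
$D\times\{\beta\}$;
\item $f$ takes a negative value on $K$.
\end{itemize}
\end{defn}

Nothing is required on the bottom $D\times\{\alpha\}$. Like traps,
caps persist under uniformly small perturbations. They are unaffected
when $f$ is multiplied by a positive function. They are carried to
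caps by changes of coordinates $(\xi,z)\mapsto(\psi(\xi),\chi(z))$,
where $\psi$ and $\chi$ are homeomorphisms and $\chi$ is increasing.

\begin{exa}
The cylinder $\{|\xi|\le2\}\times[-1,1]$ is a cap of $|\xi|^2+z$.
\end{exa}

The following generalization of this example is our main source of
caps.

\begin{prop}\label{sweep}
Let $P$ and $m$ be polynomials in $\xi$, and let $D\subset\{m>0\}$ be
a trap of $P/m$. Then $P(\xi)+t\,m(\xi)$, as a function of $(\xi,t)$,
has a cap with base $D$.
\end{prop}
\begin{proof}
Put $\varphi=P/m$. Over $D$ our function has the sign of $\varphi+t$.
It suffices to choose
$-\min_{\dd D}\varphi<\alpha<-\min_D\varphi<\beta$.
\end{proof}

\subsection{Circular families}

\begin{defn}
A {\em circular family of degree $k$} in the variables
$\xi\in\R^{n-1}$ is a function
$$X(\xi,\theta)=A(\xi)\cos\theta+B(\xi)\sin\theta+C(\xi),$$
where $A,B,C$ are real polynomials of degree at most $k$. Its
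{\em fiber} at $\theta_0$ is the polynomial $X(\cdot,\theta_0)$.
\end{defn}

The caps of a circular family are taken with respect to the
coordinate $\theta$. We require $\beta-\alpha<2\pi$ and regard them
as subsets of $\R^{n-1}\times(\R/2\pi\Z)$. In particular,
disjointness of caps refers to this quotient.

\subsection{Chebyshev polynomials}
For an odd number $k=2l+1\ge3$ we denote by $T$ the polynomial of
degree $k$ with $T(\cos\phi)=\cos k\phi$. It is an odd function, its
leading coefficient is $2^{k-1}$, and it has $k$ simple roots, all in
$(-1,1)$. We call the $2l$ closed intervals between consecutive roots
the {\em arches}. The maximum of $|T|$ on each arch is $1$. There are
$l$ {\em positive} arches, on which $T\ge0$, and they are disjoint.

\section{Statement of the results}\label{results}

\begin{thm}\label{main}
For every $\epsilon>0$ and every sufficiently large $d$ there is a
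real polynomial of degree at most $d$ in three variables with at
least $(\frac{11}{24}-\epsilon)d^3$ non-degenerate local minima. Thus
$$\frac{11}{24}\le\liminf_{d\to\infty}\frac{M_3(d)}{d^3}
\le\limsup_{d\to\infty}\frac{M_3(d)}{d^3}\le\frac12.$$
\end{thm}

Comparing this with \eqref{comp} we obtain the following.

\begin{cor}
The number $M_3(d)$ exceeds the number of connected components of
every non-singular surface of degree $d$ in $\rp^3$ by at least
$(\frac1{24}-o(1))d^3$.
\end{cor}

Theorem \ref{main} is deduced from the next two theorems. The first
turns a single example into an asymptotic bound.

\begin{thm}\label{transfer}
Let $n=2$ or $n=3$. If a circular family of degree $k$ in $n-1$
variables has $c$ disjoint caps, then
$$\liminf_{d\to\infty}\frac{M_n(d)}{d^n}\ge
\frac{c}{2n(k+n)^{n-1}}.$$
\end{thm}

The second supplies the examples for $n=3$.

\begin{thm}\label{family}
For every $l\ge1$ there is a circular family of degree $2l+1$ in two
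variables with $5l^2+3M_2(2l)$ disjoint caps.
\end{thm}

\section{Some examples}
In this section and the next one $k=2l+1\ge3$.

\subsection{A family in one variable}
Let $P(x)=\prod_{j=2}^{l+1}(x-j)^2$. For $\tau>0$ consider the
circular family of degree $k$
$$X(x,\theta)=T(x)\sin\theta+\tau\,\frac{1+\cos\theta}2\,P(x)
+\tau\,\frac{1-\cos\theta}2\,P(-x).$$

\begin{lem}\label{line}
For small $\tau>0$ this family has $4l$ disjoint caps.
\end{lem}
\begin{proof}
The function $P/T$ has $2l$ disjoint traps in $\{T>0\}$. There is one
inside each positive arch, since $P/T$ tends to $+\infty$ at both
ends of the arch. There is also one around each of the $l$ roots of
$P$. By Proposition \ref{sweep} the function $P(x)+tT(x)$ has $2l$
disjoint caps. As $\tau\to0$ we have
\begin{align*}
\tau^{-1}X(x,\tau t)&\to P(x)+tT(x),\\
\tau^{-1}X(x,\pi+\tau t)&\to P(-x)+tT(-x)
\end{align*}
uniformly on compact sets. So $X$ has $2l$ disjoint caps near
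$\theta=0$ and $2l$ more near $\theta=\pi$.
\end{proof}

\subsection{The rotating Chebyshev surface}
Sums of Chebyshev polynomials in separate variables were used by
Chmutov to construct hypersurfaces with many nodes, see \cite{AGV}.
We let the two coefficients of such a sum run around a circle:
$$X_0(x,y,\theta)=\tfrac65+T(x)\cos\theta+T(y)\sin\theta.$$
For a generic fixed $\theta$, a quarter of the critical points of the
fiber are minima. As $\theta$ varies, each critical point becomes a
minimum in its turn.

\begin{lem}\label{rot}
The family $X_0$ has $4l^2$ disjoint caps.
\end{lem}
\begin{proof}
Let $I$ and $J$ be arches, and let $\epsilon_I,\epsilon_J=\pm1$ be
the signs of $T$ on them. Define $\theta_*$ by
$(\cos\theta_*,\sin\theta_*)=-(\epsilon_I,\epsilon_J)/\sqrt2$ and
consider the box
$$I\times J\times[\theta_*-\tfrac\pi4,\theta_*+\tfrac\pi4].$$
At each point of its boundary one of the products $T(x)\cos\theta$,
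$T(y)\sin\theta$ vanishes and the other is at least $-1$. So
$X_0\ge\frac15$ on the boundary. Inside the box $X_0$ takes the value
$\frac65-\sqrt2<0$. The $(2l)^2$ boxes have disjoint interiors, and
after a slight shrinking they are disjoint caps.
\end{proof}

\section{Deformation of the degenerate fibers}
The fibers of $X_0$ at $\theta=0,\pi$ depend only on $x$, and those
at $\theta=\pm\frac\pi2$ depend only on $y$. In this section we
create new caps near such fibers. The perturbations have arbitrarily
small coefficients, so the existing caps survive. The new caps appear
far away from them.

We use the following observation. If $R(x,y)$ has degree at most $k$
and $\kappa$ is its coefficient of $y^k$, then
\begin{equation}\label{lead}
\tau^kR(x,Y/\tau)\to\kappa Y^k\qquad\text{as }\tau\to0.
\end{equation}
All limits of functions below are uniform on compact sets.

\subsection{A deformation that depends on one variable}

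\begin{lem}\label{first}
There is a polynomial $e(y)$ of degree at most $k$ such that
$$X_1=X_0+(1-\cos\theta)\,e(y)$$
has $5l^2$ disjoint caps.
\end{lem}
\begin{proof}
Fix $\Lambda>0$ so large that the function
$$\omega(v)=\tfrac15v^k+\Lambda\prod_{j=1}^l(v-j)^2$$
satisfies $\omega(j)<\omega(j\pm\frac13)$ for $j=1,\dots,l$. Put
$$g(Y)=\Lambda Y\prod_{j=1}^l(1-jY)^2,\qquad
e(y)=\tfrac12\,g(-\tau y),$$
where $\tau>0$. The coefficients of $e$ tend to zero with $\tau$. So
for small $\tau$ the $4l^2$ caps of Lemma \ref{rot} are caps of
$X_1$.

Since $T$ is odd, \eqref{lead} gives
\begin{equation}\label{lim1}
X_1(x,-Y/\tau,\pi+\tau^kt)\to
\tfrac65-T(x)+g(Y)+2^{k-1}Y^kt.
\end{equation}
On the half-plane $Y>0$ we use the coordinates $x$ and $v=1/Y$. Then
$$\varphi=\frac{\frac65-T(x)+g(Y)}{Y^k}=(1-T(x))v^k+\omega(v).$$

Let $I$ be a positive arch and let $J=[j-\frac13,j+\frac13]$, where
$1\le j\le l$. The term $(1-T(x))v^k$ is non-negative on $I\times J$,
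and it vanishes where $T(x)=1$. Hence
$\min_{I\times J}\varphi=\min_J\omega$. On $\dd I\times J$ this term
is positive, while on $I\times\dd J$ we have $\omega>\min_J\omega$.
So $I\times J$ is a trap of $\varphi$.

These $l^2$ traps are disjoint. By Proposition \ref{sweep} the limit
in \eqref{lim1} has $l^2$ disjoint caps in $\{Y>0\}$. For small
$\tau$ they give $l^2$ disjoint caps of $X_1$. On them $y\to-\infty$
as $\tau\to0$, so they are disjoint from the old caps.
\end{proof}

\subsection{A deformation that depends on both variables}
The next lemma places an arbitrary polynomial of degree $k-1$ near
the common point at infinity of the parallel lines of a fiber.

\begin{lem}\label{insert}
Let $X(x,y,\theta)$ be a circular family of degree $k$ with $c$
disjoint caps. Suppose that for some $\theta_0$
\begin{itemize}
\item the fiber $X(x,y,\theta_0)=p(x)$ does not depend on $y$;
\item the coefficient $\kappa$ of $y^k$ in
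$\dd_\theta X(x,y,\theta_0)$ is not zero.
\end{itemize}
Let $\rho(\theta)$ be a linear combination of $1$, $\cos\theta$,
$\sin\theta$ with $\rho(\theta_0)=1$. Then there is a polynomial
$E(x,y)$ of degree at most $k$, divisible by $y$, such that
$X+\rho E$ has $c+M_2(k-1)$ disjoint caps.

The same holds with $x$ and $y$ interchanged.
\end{lem}
\begin{proof}
As $k$ is odd, we may assume that $\kappa>0$, replacing $y$ by $-y$
if necessary. Take a polynomial
$$\Phi(u,v)=\sum_{i+j\le k-1}\Phi_{ij}u^iv^j$$
with $M_2(k-1)$ disjoint traps. After a translation they all lie in
$\{v>0\}$. Put
$$G(x,Y)=Y^k\Phi(x/Y,1/Y)=\sum_{i+j\le k-1}\Phi_{ij}x^iY^{k-i-j}.$$
This polynomial has degree at most $k$ and is divisible by $Y$. The
map $(x,Y)\mapsto(x/Y,1/Y)$ is a homeomorphism of the upper
half-plane. So $G/(\kappa Y^k)$ has $M_2(k-1)$ disjoint traps there.
By Proposition \ref{sweep} the function $G+\kappa Y^kt$ has
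$M_2(k-1)$ disjoint caps in $\{Y>0\}$.

For $\tau>0$ set
$$E(x,y)=\tau^{-1/2}G(x,\tau y).$$
Since $Y$ divides $G$, the coefficients of $E$ are $O(\tau^{1/2})$.
So the $c$ given caps are caps of $X+\rho E$ for small $\tau$.

Because $X$ is a circular family, we have the identity
$$X(x,y,\theta_0+s)=p(x)+\sin s\cdot\dd_\theta X(x,y,\theta_0)
+(1-\cos s)\,\dd^2_\theta X(x,y,\theta_0).$$
Substitute $y=Y/\tau$ and $s=\tau^{k-1/2}t$, and multiply by
$\tau^{1/2}$. The first term on the right tends to zero. By
\eqref{lead} the second tends to $\kappa Y^kt$, and the third is
$O(\tau^{k-1/2})$. Under the same operations $\rho E$ becomes
$\rho(\theta_0+s)G(x,Y)$. Therefore
$$\tau^{1/2}\,(X+\rho E)(x,Y/\tau,\theta_0+\tau^{k-1/2}t)
\to G(x,Y)+\kappa Y^kt.$$
For small $\tau$ we get $M_2(k-1)$ disjoint caps of $X+\rho E$. On
them $y\to+\infty$ as $\tau\to0$, so they are disjoint from the $c$
old caps.
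\end{proof}

\section{Proof of the main theorems}
In Subsections \ref{unroll}--\ref{patch} we prove Theorem
\ref{transfer}. There $n$ is $2$ or $3$, and
$X=A\cos\theta+B\sin\theta+C$ is a circular family of degree $k$ in
$\xi\in\R^{n-1}$ with $c$ disjoint caps. We fix an integer $N\ge2$
and a number $0<\delta<1$.

\subsection{Unrolling a circular family}\label{unroll}
For real $z$ we have $(1+iz)^{2N}=(1+z^2)^Ne^{2iN\arctan z}$. Hence
$$f(\xi,z)=(1+z^2)^N\,X(\xi,2N\arctan z)$$
is a real polynomial of degree at most $k$ in $\xi$ and at most $2N$
in $z$. The map $z\mapsto2N\arctan z$ is an increasing homeomorphism
from $\R$ onto $(-N\pi,N\pi)$. A closed arc of $\R/2\pi\Z$ of length
less than $2\pi$ has at least $N-1$ disjoint lifts in this interval.
So $f$ has $(N-1)c$ disjoint caps.

We normalize them by affine changes of $z$ and of $\xi$, which
preserve both bounds on the degree. First we translate $z$ so that
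all the caps lie in $\{z>0\}$. By continuity, each cap
$K=D\times[\alpha,\beta]$ contains a point $p_K=(\xi_K,z_K)$ with
$f(p_K)<0$ and $z_K>\alpha$. Choose $\gamma>0$ such that
$$z_K\ge e^\gamma\alpha$$
for each of the caps. Then we apply a homothety and a translation in
$\xi$ so that all the bases $D$ lie in the cube
$$[e^{-\eta},e^{\eta}]^{n-1},\qquad\eta=\gamma\delta/4.$$
This does not affect $\gamma$. We keep the notation $f$ for the
resulting polynomial. It does not depend on $d$.

\subsection{Turning caps into traps}

\begin{lem}\label{weight}
For all sufficiently large $d$ the following holds. If
$a\in\Z^{n-1}$ and $b\in\Z$ satisfy $\sum|a_i|\le d$ and
$b\ge\delta d$, then each of the $(N-1)c$ caps of $f$ is a trap of
$\xi^az^bf(\xi,z)$.
\end{lem}
\begin{proof}
On a cap $K=D\times[\alpha,\beta]$ we have
$e^{-\eta d}\le\xi^a\le e^{\eta d}$. The function $\xi^az^bf$ is
positive on the side and on the top of $K$. On the bottom it is at
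least
$$-e^{\eta d}\alpha^b\max_K|f|.$$
Its value at $p_K$ is at most
$$-e^{-\eta d}e^{\gamma\delta d}\alpha^b|f(p_K)|
=-e^{3\eta d}\alpha^b|f(p_K)|.$$
So $K$ is a trap as soon as $e^{2\eta d}|f(p_K)|>\max_K|f|$.
\end{proof}

\subsection{Patchworking and the proof of Theorem \ref{transfer}}
\label{patch}
We glue copies of $f$ by Viro's construction \cite{Vi}, which was
first applied to critical points by Shustin \cite{Sh1}. For traps the
argument is short, and we give it in full.

Put $s=k+n$ and $h=2N+2$. Let $\psi:\R\to\R$ be the function that is
affine between consecutive integers and satisfies $\psi(j)=j^2$ for
$j\in\Z$. Define a convex piecewise-linear function on $\R^n$ by
$$\nu(u)=
\begin{cases}
\psi(\frac{u_1}s)+\psi(\frac{u_2}h),& n=2,\\[3pt]
\psi(\frac{u_1}s)+\psi(\frac{u_2}s)+\psi(\frac{u_1+u_2}s)
+\psi(\frac{u_3}h),& n=3.
\end{cases}$$
We call its maximal domains of linearity {\em cells}. They tile
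$\R^n$, and each of them can be written as a prism
$$\sigma=(w+\epsilon s\Delta)\times[jh,(j+1)h],\qquad
w\in s\Z^{n-1},\quad \epsilon=\pm1,\quad j\in\Z.$$
Here $\Delta=\{u\in\R^{n-1}\mid u_i\ge0,\ \sum u_i\le1\}$, and for
$n=2$ we always take $\epsilon=1$. Every cell has volume
$s^{n-1}h/(n-1)!$.

Call a cell {\em admissible} if it is contained in the simplex
$$\{u\in\R^n\mid u_i\ge0,\ \ u_1+\dots+u_n\le d,\ \
u_n\ge\delta d\}.$$
This simplex has volume $(1-\delta)^nd^n/n!$. So the number of
admissible cells is
\begin{equation}\label{cells}
\frac{(1-\delta)^n}{n\,s^{n-1}h}\,d^n+O(d^{n-1}).
\end{equation}

To an admissible cell $\sigma$ we assign
$$g_\sigma(\xi,z)=\xi^{w+\epsilon\mathbf 1}\,z^{jh+1}\,
f(\xi_1^\epsilon,\dots,\xi_{n-1}^\epsilon,z),$$
where $\mathbf 1=(1,\dots,1)\in\Z^{n-1}$. The simplex
$\mathbf 1+k\Delta$ lies in the interior of $s\Delta$, and $2N+1<h$.
So all exponents of $g_\sigma$ lie in the interior of $\sigma$. In
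particular, $g_\sigma$ is a polynomial of degree at most $d$.

In the coordinates $\xi_1^\epsilon,\dots,\xi_{n-1}^\epsilon,z$ on the
positive orthant, $g_\sigma$ has the form considered in Lemma
\ref{weight}, with $a=\epsilon(w+\epsilon\mathbf 1)$ and $b=jh+1$.
The inequalities of that lemma hold because
$(w+\epsilon\mathbf 1,jh+1)\in\sigma$. Hence for large $d$ every
$g_\sigma$ has $(N-1)c$ disjoint traps in the open positive orthant.

Fix such a $d$. Write $x=(\xi,z)$ and
$g_\sigma=\sum_ug_{\sigma,u}x^u$. For $t>0$ put
$$F_t(x)=\sum_\sigma\sum_ug_{\sigma,u}\,t^{\nu(u)}x^u,$$
where $\sigma$ runs over the admissible cells. This is a polynomial
of degree at most $d$.

Let $\lambda_0+\lambda_1u_1+\dots+\lambda_nu_n$ be the affine
function that agrees with $\nu$ on an admissible cell $\sigma$. It is
strictly smaller than $\nu$ outside $\sigma$, and in particular at
the exponents coming from the other cells. Therefore
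$$t^{-\lambda_0}F_t(t^{-\lambda_1}x_1,\dots,t^{-\lambda_n}x_n)
\to g_\sigma(x)\qquad\text{as }t\to0.$$
So for small $t$ the traps of $g_\sigma$, multiplied coordinatewise
by $(t^{-\lambda_1},\dots,t^{-\lambda_n})$, are traps of $F_t$.

In logarithmic coordinates these traps are fixed compact sets
translated by $\log(1/t)\cdot(\lambda_1,\dots,\lambda_n)$. Since
$\nu$ is convex, it has different gradients on different cells. So
for small $t$ the traps coming from different cells are disjoint.
Proposition \ref{traps} and \eqref{cells} now give
$$\liminf_{d\to\infty}\frac{M_n(d)}{d^n}\ge
\frac{(1-\delta)^n(N-1)\,c}{n(k+n)^{n-1}(2N+2)}.$$
Letting $\delta\to0$ and $N\to\infty$ we obtain Theorem
\ref{transfer}.\qed

\begin{cor}\label{plane}
We have $M_2(d)=(\frac12+o(1))d^2$.
\end{cor}
\begin{proof}
By Lemma \ref{line} and Theorem \ref{transfer}, the lower limit of
$M_2(d)/d^2$ is at least $l/(2l+3)$ for every $l$. Proposition
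\ref{upper} gives the upper bound.
\end{proof}

\subsection{Proof of Theorem \ref{family}}
Let $k=2l+1$. We treat the four degenerate fibers of $X_0$ in the
order $\pi$, $0$, $\frac\pi2$, $-\frac\pi2$. At each step the fibers
not yet treated must remain functions of one variable.

\subsubsection*{The fiber at $\pi$}
Lemma \ref{first} gives a family
$$X_1=\tfrac65+T(x)\cos\theta+T(y)\sin\theta+(1-\cos\theta)e(y)$$
with $5l^2$ disjoint caps.

\subsubsection*{The fiber at $0$}
We have
$$X_1(x,y,0)=\tfrac65+T(x),\qquad \dd_\theta X_1(x,y,0)=T(y).$$
Apply Lemma \ref{insert} with $\rho=\cos\theta$. We get a family
$X_2=X_1+E_2\cos\theta$ with $5l^2+M_2(2l)$ disjoint caps, where
$E_2$ is divisible by $y$.

\subsubsection*{The fiber at $\frac\pi2$}
We have
\begin{align*}
X_2(x,y,\pm\tfrac\pi2)&=\tfrac65\pm T(y)+e(y),\\
\dd_\theta X_2(x,y,\pm\tfrac\pi2)&=\mp\big(T(x)+E_2(x,y)-e(y)\big).
\end{align*}
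The first expression does not depend on $x$. Since $y$ divides $E_2$,
the coefficient of $x^k$ in the second is $\mp2^{k-1}$. So the
hypotheses of Lemma \ref{insert}, with $x$ and $y$ interchanged, hold
at both $\frac\pi2$ and $-\frac\pi2$. Apply it at $\frac\pi2$ with
$\rho=\frac12(1+\sin\theta)$. We get a family
$X_3=X_2+\frac12(1+\sin\theta)E_3$ with $5l^2+2M_2(2l)$ disjoint
caps.

\subsubsection*{The fiber at $-\frac\pi2$}
The function $1+\sin\theta$ vanishes at $-\frac\pi2$ together with
its derivative. So $X_3$ still satisfies the hypotheses of Lemma
\ref{insert} at this point. Applying it with $\rho=1$ we get a
circular family of degree $k$ with $5l^2+3M_2(2l)$ disjoint
caps.\qed

\subsection{Proof of Theorem \ref{main}}
By Theorems \ref{transfer} and \ref{family}, for every $l\ge1$
$$\liminf_{d\to\infty}\frac{M_3(d)}{d^3}\ge
\frac{5l^2+3M_2(2l)}{6(2l+4)^2}.$$
By Corollary \ref{plane} we have $M_2(2l)=(2+o(1))l^2$. So the
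right-hand side tends to $\frac{5+6}{24}=\frac{11}{24}$ as
$l\to\infty$. The upper bound is Proposition \ref{upper}.\qed

\begin{rem}
The missing $\frac1{24}$ is lost at the fiber $\theta=\pi$, which
contributes $l^2$ caps while each of the other three contributes
about $2l^2$. To use Lemma \ref{insert} there without changing the
other three fibers, we would need $\rho$ to vanish at $0$ and at
$\pm\frac\pi2$. But a non-zero linear combination of $1$,
$\cos\theta$, $\sin\theta$ has at most two zeros on the circle. We do
not know whether another construction can recover this loss.
\end{rem}

\end{document}
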